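\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\e{{\varepsilon}}
\def\cA{{\mathcal A}}
\def\S{Schr\"{o}dinger }
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{convention}{Convention}

\begin{document}

\title[Large radial solutions of the Yukawa system]{On modified scattering for large radial solutions of the Yukawa wave-Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the massless Yukawa wave-Schr\"odinger system in three dimensions, which is the long-range endpoint of the Zakharov type family of Beck, Pusateri, Sosoe and Wong. For radial finite energy data of any size, with mild decay imposed on the wave data only, we prove that outside a ball of radius $t^{2/3}\log^2t$ the Schr\"odinger component converges to a free wave with a logarithmic phase correction. In particular, no mass travels at the speed of sound. The weight required of the wave data is optimal up to the endpoint.
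\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem and main result}
This paper concerns the long time behavior of solutions of
\begin{equation}\label{Y}\tag{Y}
\left\{
\begin{array}{l}
i\partial_t u+\Delta u=nu\\[.4em]
\Box n=|u|^2
\end{array}
\right.
\end{equation}
on $\R\times\R^3$, where $\Box=-\partial_t^2+\Delta$, $u$ is complex and $n$ is real. It is the member $\gamma=-1$ of the family $\Box n=|\nabla|^{1+\gamma}|u|^2$ studied in \cite{BPSW}. Data $(u_0,n_0,n_1)=(u,n,\partial_tn)(0)\in H^1\times\dot H^1\times L^2$ give a unique global solution, continuous with values in this space, which conserves
\[
M=\int|u|^2\,dx,\qquad E=\int|\nabla u|^2+\tfrac12|\nabla_{t,x}n|^2+n|u|^2\,dx ;
\]
see \cite{Bach} and \cite[Section 1]{GV1}. Not all solutions disperse: the Choquard ground states \cite{Lieb} give standing waves of every mass.

We take radial data, write $r=|x|$, and assume that
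\begin{equation}\label{H}
\int_0^\infty |\partial_r(rn_0)|+r|n_1|\,dr<\infty .
\end{equation}
This holds if $\langle x\rangle^\beta(\nabla n_0,n_1)\in L^2$ for some $\beta>1/2$. It also allows a Coulomb tail, and we set $Q_0=\lim_{r\to\infty}rn_0$. Fourier transforms are normalized to be unitary.

\begin{theorem}\label{main}
Let $(u,n)$ be a radial finite energy solution of \eqref{Y} satisfying \eqref{H}, and let
\[
S(t,v)=\int_2^t n(s,r=sv)\,ds,\qquad v>0 .
\]
There exist a radial $u_+\in H^1$ and a radial finite energy solution $n_+$ of $\Box n_+=0$ such that, as $t\to\infty$,
\begin{align}
\label{mainu}
&\Big\|u(t)-\frac{e^{i|x|^2/4t-iS(t,|x|/t)}}{(2it)^{3/2}}\,\widehat{u_+}\Big(\frac{x}{2t}\Big)\Big\|_{L^2(|x|\ge t^{2/3}\log^2t)}\to0,\\
\label{mainn}
&\|\nabla_{t,x}(n-n_+)(t)\|_{L^2(|x|\ge\e t)}\to0\qquad\text{for every }\e>0 .
\end{align}
Let $m_b=M-\|u_+\|_{L^2}^2\ge0$, and let $\mu$ be the sum of $m_b\delta_0$ and the image of $|\widehat{u_+}|^2d\xi$ under $\xi\mapsto2|\xi|$. Then, for $v\neq1$,
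\begin{equation}\label{mainS}
\lim_{t\to\infty}\frac{S(t,v)}{\log t}=\frac1v\Big(Q_0\mathbf 1_{v>1}-\int_{[0,\infty)}k(v,v')\,d\mu(v')\Big),
\end{equation}
where, with $\mathcal L(v)=\log\big|\frac{1+v}{1-v}\big|$ and $k$ extended by continuity to $v'=0$,
\[
8\pi v'k(v,v')=\mathcal L(\min(v,v'))\ \text{ if }v<1,\qquad
8\pi v'k(v,v')=(\mathcal L(v)-\mathcal L(v'))\mathbf 1_{v'>v}\ \text{ if }v>1 .
\]
\end{theorem}

There is no restriction on the size of the data, and no weight on $u_0$. The limit \eqref{mainS} is negative for all $v<1$ unless $u=0$, so the phase correction cannot be dropped. The number $m_b$ is the mass that remains bound.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, suppose that $\liminf_{t\to\infty}t\log^3t\,\|u(t)\|_{L^\infty}=0$. Then $m_b=0$ and \eqref{mainu} holds in $L^2(\R^3)$. On the other hand, $m_b>0$ whenever $E<0$.
\end{corollary}

Thus the rate $\|u(t)\|_{L^\infty}\lesssim t^{-1-\alpha}$, proved in \cite{BPSW} for small data and $\gamma>0$, forces modified scattering of any such solution at $\gamma=-1$.

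The hardest point in Theorem \ref{main} is to exclude a third channel, made of mass that rides on the sound cone $|x|=t$. That channel does exist for slightly less localized waves.

\begin{theorem}\label{sharp}
For every $\beta<1/2$ and $\e>0$ there is a radial solution of \eqref{Y} with $u_0\in H^1\setminus\{0\}$ compactly supported and $\langle x\rangle^\beta(\nabla n_0,n_1)\in L^2$, such that
\[
\liminf_{t\to\infty}\|u(t)\|_{L^2(||x|-t|\le\sqrt t)}\ge(1-\e)\|u_0\|_{L^2}.
\]
\end{theorem}

We do not classify the bound part, so these results stop short of soliton resolution. The radius $t^{2/3}$ is that of a parabolic Kepler orbit, but we do not prove that it is attained. Radial symmetry is used throughout.

\subsection{Motivation and previous results}

\subsubsection{The Zakharov family and its endpoint}
Small data scattering for the Zakharov system, $\gamma=1$, was proved in \cite{GN} for radial data and in \cite{HPS} for localized data. These results were extended to $1/3\le\gamma\le1$ in \cite{KT} and to $0<\gamma\le1$ in \cite{BPSW}, respectively. The latter paper names modified scattering at $\gamma=-1$ as the goal of this line of work.

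For \eqref{Y} itself, Ginibre and Velo \cite{GV1,GV2} and Shimomura \cite{Shim} constructed solutions with prescribed modified asymptotics. In \cite[Section 2]{GV1}, the concentration of $n$ on the sound cone is identified as an obstacle to solving forward in time. Forward modified scattering for small data is known for the Hartree equation \cite{HN,KP,PX} and for the Maxwell-Dirac and Dirac-wave systems \cite{HIS,Bo}. In the last two models matter is strictly slower than the wave. In \eqref{Y} it can have any speed.

\subsubsection{Large data}
Decompositions of large solutions into a free wave and a weakly bound part go back to Tao \cite{Tao}, and were developed by Liu and Soffer \cite{LS} and Soffer and Wu \cite{SW}. The recent preprint \cite{WL} combines a radial reduction to one dimension with Strichartz estimates, as we do in Section \ref{secext}. These works treat short-range interactions, which produce neither a phase correction nor a sonic channel. We know of no earlier description of general large solutions of \eqref{Y}.

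\subsubsection{Techniques}
Several tools come from linear scattering theory. We use Graf's convexity estimate \cite{Graf}, and the asymptotic momentum, phase space observables and position space modifiers as in Derezi\'nski and G\'erard \cite{DG,DG2}. Near the sound cone the potential has size $t^{-1}\log t$, which is too large to be treated perturbatively. Yafaev \cite{Yaf} showed that slowly decaying potentials can open additional channels, and Theorem \ref{sharp} is an example of this kind. We rule the sonic channel out by a compactness argument and a Liouville theorem. The latter uses exponentially weighted virial identities in the spirit of Froese and Herbst \cite{FH} and Escauriaza, Kenig, Ponce and Vega \cite{EKPV}.

\section{Preliminary setup}\label{secpre}
Set $\psi=\sqrt{4\pi}\,ru$, $\rho=|\psi|^2$ and $w=rn$. Then $\psi\in C_tH^1_0(0,\infty)$, $\int\rho\,dr=M$, and
\[
i\psi_t+\psi_{rr}=n\psi,\qquad w_{tt}-w_{rr}=2g_r,\qquad g(t,r):=\frac1{8\pi}\int_{|r|}^\infty\frac{\rho(t,r')}{r'}\,dr' .
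\]
Extend $w$ to an odd function of $r$. D'Alembert's formula gives $w=A+B$, with
\begin{equation}\label{AB}
A=A_0(r-t)-\int_0^tg(s,r-t+s)\,ds,\qquad B=B_0(r+t)+\int_0^tg(s,r+t-s)\,ds .
\end{equation}
Here $A_0,B_0=\frac12\big(w(0,r)\mp\int_0^rw_t(0,r')\,dr'\big)$, and $A_0',B_0'\in L^1\cap L^2(\R)$ by \eqref{H}. Moreover,
\begin{equation}\label{transport}
(\partial_t+\partial_r)A=-g,\qquad(\partial_t-\partial_r)B=g,\qquad w_t=B_r-A_r .
\end{equation}

\begin{convention}
The symbol $\|\cdot\|$ denotes the $L^2$ norm in one space variable, or the operator norm, and $\langle f,h\rangle=\int\bar fh$. We put $p=-i\partial_r$ and $K=r/t-2p$. Functions of a velocity $v$ are evaluated at $v=r/t$. Constants may depend on the solution and on fixed cutoffs.
\end{convention}

\subsection{A priori bounds and basic identities}
Since $|\int n|u|^2|\lesssim\|\nabla n\|_{L^2}\|u\|_{L^2}^{3/2}\|\nabla u\|_{L^2}^{1/2}$, the conservation laws bound the energy norm. With Hardy's inequality and \eqref{AB}, this yields
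\begin{equation}\label{apriori}
\|\psi\|_{H^1}+\|A_r\|+\|B_r\|\lesssim1,\qquad0\le g\lesssim\langle r\rangle^{-1},\qquad|A|+|B|\lesssim\log(2+t).
\end{equation}
Hence, for $\e>0$ and $t\ge2$,
\begin{equation}\label{next}
\|n\|_{L^\infty(r\ge\e t)}\lesssim_\e t^{-1}\log t,\qquad\|n_r\|_{L^2(r\ge\e t)}\lesssim_\e t^{-1}.
\end{equation}

Let $\phi\in L^2_{loc}H^1_{loc}$ solve $i\phi_t+\phi_{rr}=V\phi$ with $V$ real and locally bounded, and let $j=2\operatorname{Im}\bar\phi\phi_r$. By mollification,
\begin{equation}\label{laws}
\partial_t|\phi|^2+\partial_rj=0,\qquad\partial_tj+\partial_r\big(4|\phi_r|^2-\partial_r^2|\phi|^2\big)=-2V_r|\phi|^2,
\end{equation}
where $V_r|\phi|^2$ means $\partial_r(V|\phi|^2)-V\partial_r|\phi|^2$. For an $H^1$ solution and a real, bounded, Lipschitz $f(r)$, the first law gives
\begin{equation}\label{lip}
\|f\phi(t)\|\le\|f\phi(t_0)\|+2\|f'\|_{L^\infty}\int_{t_0}^t\|\phi_r\|\,ds .
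\end{equation}
Let $\mu_t$ be the image of $\rho(t)\,dr$ under $r\mapsto r/t$. By \eqref{lip}, the family $(\mu_t)_{t\ge1}$ is tight on $[0,\infty)$.

For a multiplier $m(t,v)$ we have
\begin{equation}\label{mult}
(i\partial_t+\partial_r^2)(m\phi)=m(i\partial_t+\partial_r^2)\phi+im_t\phi-\frac itm_vK\phi+\frac1{t^2}m_{vv}\phi .
\end{equation}
We also use the one-dimensional Strichartz estimate \cite{Caz}
\begin{equation}\label{stri}
\|\phi\|_{L^4([T,2T];L^\infty)}\lesssim\|\phi(T)\|+\|(i\partial_t+\partial_r^2)\phi\|_{L^1([T,2T];L^2)} .
\end{equation}
Apply it to $\chi(r/t)\psi$, where $\chi$ vanishes near $0$ and equals $1$ on $[\e,\infty)$. By \eqref{next} and \eqref{mult} the right side is $O(\log T)$, so that
\begin{equation}\label{extstri}
\int_T^{2T}\|\psi(t)\|_{L^\infty(r\ge\e t)}\,dt\lesssim_\e T^{3/4}\log T\lesssim T^{4/5},\qquad T\ge2 .
\end{equation}

\subsection{Strategy of the proof}
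The argument distinguishes three ranges of velocities.

\subsubsection{Velocities $v\ne0,1$}
By \eqref{next} and \eqref{extstri} the force $n_r\psi$ is integrable in time in the region $r\ge\e t$. There we can compare $\psi$ with a solution of a linear equation on the line. The transport equations \eqref{transport} show that $S$ is regular enough to serve as a gauge. This is done in Section \ref{secext}.

\subsubsection{The sound speed}
In the frame $x=r-t$, the outgoing wave is large but its time derivative is $O(1/t)$. This forces a sonic state to live at scale $\sqrt t$, on average in $\log t$. Rescaling along well chosen times gives a nonzero solution confined to that scale for all $t>0$. In similarity variables it moves in an inverted harmonic oscillator, which cannot confine anything. See Section \ref{secsonic}.

\subsubsection{Small velocities}
Waves sweep quickly across slow matter, so their force mostly averages out. In Section \ref{secbound} this shows that momenta above $t^{-1/3}$ are almost conserved beyond the radius $t^{2/3}$, up to logarithms.

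\section{Estimates away from the sound cone}\label{secext}
Write $a(t,v)=t^{1/2}e^{-itv^2/4}\psi(t,tv)$, so that $d\mu_t=|a|^2dv$. The outcome of this section is the following.

\begin{proposition}\label{proext}
The measures $\mu_t$ converge weakly on $[0,\infty)$ to a measure $\mu$. There is a function $a_+$ with $\langle v\rangle a_+\in L^2(0,\infty)$ such that $e^{iS}a\to a_+$ in $L^2_{loc}((0,\infty)\setminus\{1\})$. Finally, \eqref{mainn} holds, and \eqref{mainS} holds with this $\mu$.
\end{proposition}

\subsection{A model equation}
We call a real potential $V\in C([2,\infty);H^1(\R))$ \emph{admissible} if
\[
\|V\|_{L^\infty}\lesssim t^{-1}\log t,\qquad\|V_r\|\lesssim t^{-1}.
\]
Examples are $0$, $\chi(r/t)n$ and $\chi(r/t)A/r$, for $\chi\in C_c^\infty(0,\infty)$. A \emph{$V$-solution} is an $L^2$ solution of $i\phi_t+\phi_{rr}=V\phi$ on $\R$. The unitary propagator $U(t,s)$ preserves $H^1$ and $\Sigma=H^1\cap\langle r\rangle^{-1}L^2$.

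\begin{lemma}\label{lemmodel}
Let $V$ be admissible, let $\phi$ be a $V$-solution, and let $2\le T\le t$. Then
\begin{align}
\label{mod1}&\int_T^{2T}\|\phi\|_{L^\infty}\,ds\lesssim T^{4/5}\|\phi\|,\\
\label{mod2}&\|K\phi(t)\|\le\frac Tt\|K\phi(T)\|+Ct^{-1/5}\|\phi\|\qquad\text{if }\phi(T)\in\Sigma .
\end{align}
Moreover, $\phi=\phi_*+\phi'$ is a sum of two $V$-solutions, with $\phi_*\in C_tH^1$ and
\begin{equation}\label{split}
\lim_{t\to\infty}\|(2p-1)\phi_*(t)\|=0,\qquad\lim_{\eta\to0}\limsup_{t\to\infty}\|\phi'(t)\|_{L^2(|r/t-1|\le\eta)}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{stri}. It gives $\int_T^{2T}\|V_r\phi\|\,ds\lesssim T^{-1/5}\|\phi\|$. The operators $p$ and $tK$ commute with $i\partial_t+\partial_r^2$, and their commutators with $V$ are $-iV_r$ and $2itV_r$. Duhamel's formula for $tK\phi$ gives \eqref{mod2}.

Duhamel's formula for $p\phi$ shows that $P(t)=U(2,t)pU(t,2)$ satisfies $\|P(t)-P(T)\|\lesssim T^{-1/5}$. So $\|P(t)-P^+\|\to0$ for some bounded self-adjoint perturbation $P^+$ of $p$. By \eqref{mod2}, $U(2,t)(r/t)U(t,2)\to2P^+$ strongly on $\Sigma$, which is a core for $P^+$. The convergence therefore holds in the strong resolvent sense. Let $\phi_*(2)$ be the projection of $\phi(2)$ on $\ker(2P^+-1)\subset H^1$. The spectral measure of $2P^+$ in the state $\phi'(2)$ has no atom at $1$, and \eqref{split} follows.
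\end{proof}

\subsection{Comparison with the model}
\begin{lemma}\label{lemcomp}
Let $\zeta,\chi\in C_c^\infty(0,\infty)$ be real, with $\chi=1$ on $\supp\zeta$, and let $V=\chi n$. Then
\begin{equation}\label{graf}
\int_2^\infty\|\zeta K\psi\|^2\,\frac{dt}t<\infty,
\end{equation}
and there is a $V$-solution $\phi^\zeta$ with $\|\zeta\psi(t)-\phi^\zeta(t)\|\to0$.
\end{lemma}

\begin{proof}
Choose a smooth convex $F$ vanishing near $0$, with $F''\in C_c^\infty(0,\infty)$ and $F''\ge\zeta^2$. The quantity $G=\int(F-vF')\rho+F'j\,dr$, where $j$ is the current of $\psi$, is bounded. By \eqref{laws},
\[
G'=\frac1t\int F''|K\psi|^2\,dr-\frac1{t^3}\int F''''\rho\,dr-2\int F'n_r\rho\,dr .
\]
The last term is integrable in time by \eqref{next} and \eqref{extstri}. This proves \eqref{graf}.

Let $\phi$ be a $V$-solution with $\phi(T)\in\Sigma$. By \eqref{mult} and \eqref{mod2}, the limit $\ell(\phi)=\lim_{t\to\infty}\langle\psi,\zeta\phi\rangle$ exists, and
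\begin{equation}\label{ell}
|\ell(\phi)-\langle\psi(T),\zeta\phi(T)\rangle|\lesssim\|K\phi(T)\|+T^{-1/5}\|\phi\| .
\end{equation}
By density the limit exists for all $V$-solutions. By the Riesz theorem, $\ell(\phi)=\langle\phi^\zeta,\phi\rangle$ for some $V$-solution $\phi^\zeta$. Taking $\phi=\phi^\zeta$, we get $\langle\zeta\psi,\phi^\zeta\rangle\to\|\phi^\zeta\|^2$. Taking $\phi(T)=\zeta\psi(T)$ in \eqref{ell}, we get
\[
\|\zeta\psi(T)\|^2=\|\phi^\zeta\|^2+O(\|\zeta K\psi(T)\|)+o(1).
\]
The left side is Lipschitz in $\log T$ by \eqref{laws}. In view of \eqref{graf}, it converges to $\|\phi^\zeta\|^2$. The two limits together give the claim.
\end{proof}

In particular $\int\zeta^2d\mu_t$ converges for every such $\zeta$. Since the $\mu_t$ are tight and have mass $M$, they converge weakly to a measure $\mu$.

\subsection{The phase correction}
Write $S=\theta^A+\theta^B$, where $\theta^A=v^{-1}\int_2^tA(s,sv)\,ds/s$ and $\theta^B$ is defined likewise. Put $\mathcal G=\int_2^tg(s,sv)\,ds$. Computing $\frac d{ds}A(s,sv)$ and $\frac d{ds}B(s,sv)$ from \eqref{transport}, we find
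\begin{equation}\label{dtheta}
\partial_v(v\theta^A)=\frac{A(t,tv)-A(2,2v)+\mathcal G}{v-1},\qquad\partial_v(v\theta^B)=\frac{B(t,tv)-B(2,2v)-\mathcal G}{v+1}.
\end{equation}
We have $\mathcal G_v=-(8\pi v)^{-1}\int_2^t\rho(s,sv)\,ds$ and $\|\rho(s,s\cdot)\|_{L^2_v}\lesssim s^{-1/2}$. Thus \eqref{apriori} implies
\begin{equation}\label{theta}
\|\theta_v\|_{L^\infty(I)}\lesssim\log^2t,\qquad\|\theta_{vv}\|_{L^2(I)}\lesssim t^{1/2}.
\end{equation}
This holds for $\theta=\theta^B$ on every compact $I\subset(0,\infty)$, and for $\theta=S$ if in addition $1\notin I$.

\begin{lemma}\label{lemgauge}
Let $V,\tilde V$ be admissible and let $\zeta\in C_c^\infty(0,\infty)$. Suppose that $\theta$ is real, and that \eqref{theta} and $\tilde V(t,tv)=V(t,tv)-\theta_t(t,v)$ hold on $I=\supp\zeta$. Then for every $V$-solution $\phi$ there is a $\tilde V$-solution $\tilde\phi$ with $\|\zeta e^{i\theta}\phi-\tilde\phi\|\to0$.
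\end{lemma}

\begin{proof}
By density we may assume $\phi(2)\in\Sigma$. By \eqref{mult} and \eqref{theta},
\[
\|(i\partial_t+\partial_r^2-\tilde V)(\zeta e^{i\theta}\phi)\|\lesssim\frac{\log^2t}t\|K\phi\|+\frac{\log^4t}{t^2}\|\phi\|+\frac1t\|\phi\|_{L^\infty}.
\]
The right side is integrable by \eqref{mod1} and \eqref{mod2}.
\end{proof}

Take $\zeta$ supported away from $1$. Apply Lemma \ref{lemgauge} to $\phi^\zeta$, with $\theta=S$, $\tilde V=0$, and a slightly larger cutoff. It shows that $\zeta e^{iS}\psi$ approaches a free solution. Since
\[
e^{it\partial_r^2}f=(2it)^{-1/2}e^{ir^2/4t}\hat f(r/2t)+o_{L^2}(1),
\]
the function $\zeta e^{iS}a$ converges in $L^2_v$. This defines $a_+$. For $0\le\zeta\le1$, \eqref{graf} gives
\[
\|\zeta va_+\|\le\liminf_{t\to\infty}\big(\|\zeta K\psi\|+2\|\psi_r\|\big)\lesssim1
\]
uniformly in $\zeta$. So $\langle v\rangle a_+\in L^2$.

\subsection{Asymptotics of the wave}
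Let $0<\e<1$. For $t'>t$ and $x\ge-(1-\e)t$,
\[
A_r(t',t'+x)-A_r(t,t+x)=\int_t^{t'}\frac{\rho(s,s+x)}{8\pi(s+x)}\,ds,
\]
and $s+x\ge\e s$ in the integral. By \eqref{extstri} its $L^2_x$ norm is $O(t^{-1/5})$. Together with \eqref{apriori} and Fatou's lemma, this gives $b\in L^2(\R)$ with $\|A_r-b(r-t)\|_{L^2(r\ge\e t)}\to0$. Similarly,
\[
\|B_r\|_{L^2(r\ge\e t)}\lesssim\|B_0'\|_{L^2(t,\infty)}+\frac1t\int_0^t\|\psi(s)\|_{L^\infty(r\ge\e s)}\,ds\to0 .
\]
Define $n_+$ by $rn_+=\int_{-r-t}^{r-t}b$. Then $\partial_{t,r}(rn-rn_+)\to0$ in $L^2(r\ge\e t;dr)$. Both $n$ and $n_+$ tend to zero in that space as well: the first by \eqref{apriori}, the second by Hardy's inequality and approximation of $b$ by test functions. This proves \eqref{mainn}.

For \eqref{mainS}, introduce the measure $d\nu=(8\pi r)^{-1}\rho(s,r)\,dr\,ds$ on $(0,\infty)^2$. By \eqref{AB},
\[
w(\tau,\tau v)=A_0(\tau(v-1))+B_0(\tau(v+1))-\nu\big(\{|s+\tau(v-1)|<r<\tau(v+1)-s\}\big).
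\]
The sum of the first two terms tends to $Q_0\mathbf 1_{v>1}$. For $r=sv'$, the condition in braces says that $s/\tau$ lies in an interval $I(v,v')\subset\big(\frac{|1-v|}{1+v'},1\big)$. Solving the inequalities gives $\int_Id\sigma/\sigma=8\pi v'k(v,v')$. The kernel $k$ is continuous in $v'$ and bounded by $C_v/(1+v')$.

Integrate in $d\tau/\tau$ over $[2,t]$ and use Fubini's theorem. For $s\ge2$, the restriction $\tau\le t$ matters only if $(1+v')^{-1}\lesssim s/t$. For $s<2$, there is a contribution only if $(1+v')^{-1}\lesssim s$. Both effects are $O(1)$, so
\[
vS(t,v)=Q_0\mathbf 1_{v>1}\log t-\int_2^t\int k(v,v')\,d\mu_s(v')\,\frac{ds}s+o(\log t).
\]
Since $\mu_s\to\mu$, this proves \eqref{mainS} and completes the proof of Proposition \ref{proext}. \qed

\section{Estimates on the sound cone}\label{secsonic}
We now show that the sonic channel is empty.

\begin{proposition}\label{prosonic}
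The measure $\mu$ has no atom at $v=1$.
\end{proposition}

Fix $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/4,2]$, and let $V^\flat=\chi A/r$. By Lemma \ref{lemcomp}, and Lemma \ref{lemgauge} with $\theta=\theta^B$, there is a $V^\flat$-solution $\phi$ with $|\psi|-|\phi|\to0$ in $L^2(|r/t-1|\le1/2)$. Let $\phi_*$ be its component given by Lemma \ref{lemmodel}. Then
\begin{equation}\label{rest}
\lim_{\eta\to0}\limsup_{t\to\infty}\big\||\psi|-|\phi_*|\big\|_{L^2(|r/t-1|\le\eta)}=0,
\end{equation}
so it is enough to prove that $\phi_*=0$.

Write $\phi_*=e^{i(r/2-t/4)}q(t,x)$ with $x=r-t$. Then $\|q_x\|\to0$ and
\begin{equation}\label{qeq}
iq_t+q_{xx}=V^\flat q,\qquad V^\flat=\frac1t\kappa\Big(\frac xt\Big)\cA(t,x),\qquad\kappa(\sigma)=\frac{\chi(1+\sigma)}{1+\sigma},
\end{equation}
where
\begin{equation}\label{calA}
\cA(t,x)=A(t,t+x)=A_0(x)-\nu\big(\{s<t,\ r>|s+x|\}\big).
\end{equation}
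On the support of $\kappa(x/t)$ we have $|\cA|\lesssim\log t$ and $|\partial_t\cA|=g\lesssim1/t$.

\subsection{Averaged bounds for a sonic state}
\begin{lemma}\label{lemavg}
There is $C$ such that, for every $R\ge1$,
\[
\limsup_{T\to\infty}\frac1{\log T}\int_2^T\|q_x\|^2+\frac1t\Big\|\min\Big(\frac{|x|}{\sqrt t},R\Big)q\Big\|^2\,dt\le C .
\]
\end{lemma}

\begin{proof}
The energy $h=\|q_x\|^2+\int V^\flat|q|^2$ tends to zero, and $h'=\int\partial_tV^\flat|q|^2=O(t^{-2}\log t)$. Hence $|h|+\|q_x\|^2\lesssim t^{-1}\log t$. Next,
\begin{equation}\label{th}
(th)'=\|q_x\|^2+\int\partial_t(tV^\flat)|q|^2\,dx,\qquad|\partial_t(tV^\flat)|\lesssim\frac1t+\frac{\log t}t\,\varpi\Big(\frac xt\Big),
\end{equation}
where $\varpi(\sigma)=|\sigma|/(1+\sigma^2)$. By \eqref{laws} and the bound on $\|q_x\|$,
\[
\int\varpi(x/t)|q(t)|^2\,dx\le\int\varpi(x/t)|q(2)|^2\,dx+C(t^{-1}\log t)^{1/2}.
\]
The right side is integrable for $dt/t$, because $\int_0^\infty\varpi(x/t)\,dt/t\le\pi/2$. Integrating \eqref{th}, we obtain $\int_2^T\|q_x\|^2dt\lesssim\log T$.

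Let $D(t)=\int_2^t\|q_x\|\,ds$. By \eqref{lip}, $\|\min(|x|/\sqrt t,R)q(t)\|\le o(1)+2D(t)/\sqrt t$. By Hardy's inequality, $\int_2^TD^2t^{-2}dt\le4\int_2^T\|q_x\|^2dt$. The lemma follows.
\end{proof}

\subsection{Choice of scales and passage to the limit}
\begin{lemma}\label{lemlimit}
Suppose $q\ne0$. Then there are a real, locally bounded $W$ and a function $q_\infty\ne0$ on $(0,\infty)^2$ such that $i\partial_tq_\infty+\partial_x^2q_\infty=t^{-1}Wq_\infty$,
\begin{equation}\label{hyp1}
\int_{4^j}^{4^{j+1}}\|\partial_xq_\infty\|^2+t^{-2}\|xq_\infty\|^2\,dt\lesssim1+|j|,\qquad j\in\mathbb Z,
\end{equation}
and $\partial_xW(t)$ is a measure which satisfies, for every $\e>0$,
\begin{equation}\label{hyp2}
|\partial_xW(t)|\big([x,x+\sqrt t]\big)\le C_\e\frac{\sqrt t}x\qquad\text{whenever }x\ge\e(1+t).
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: splitting the wave.} Take continuous cutoffs in $v=r/s$ with values in $[0,1]$. The first, $\vartheta_0$, equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$. The second, $\vartheta_\eta$, equals $1$ for $|v-1|\le\eta/2$ and $0$ for $|v-1|\ge\eta$, where $0<\eta\le1/2$. In \eqref{calA}, write $\cA=A_0+\cA^c+\cA^e$ according to $\nu=\vartheta_0\nu+(1-\vartheta_0)\nu$. Then
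\[
\partial_x\cA^e(t)=\omega^{near}+\omega^{far}-\omega^-.
\]
Here $\omega^{near}$ and $\omega^{far}$ are the images of $\vartheta_\eta\nu$ and $(1-\vartheta_0-\vartheta_\eta)\nu$ under $(s,r)\mapsto r-s$. The measure $\omega^-$ is the image of $(1-\vartheta_0)\nu$ under $(s,r)\mapsto-r-s$. All three are restricted to $s<t$.

A subscript $L$ will indicate the rescaling $\cA_L(t,x)=\cA(L^2t,Lx)$, under which these measures are pushed forward by $x\mapsto x/L$. For $|x|<\eta Lt/2$, the restriction $s<L^2t$ has no effect on $\omega_L^{far}$, $\omega_L^-$ or $\cA_L^c$. So, for $\zeta\in C_c^\infty(\R\setminus\{0\})$ and large $L$,
\[
\int\zeta\,d\omega^{far}_L=\frac1{8\pi}\int_0^\infty\int\frac{1-\vartheta_0-\vartheta_\eta}{v}\,\zeta(\sigma(v-1))\,d\mu_{L\sigma}(v)\,\frac{d\sigma}\sigma .
\]
The inner integral vanishes for large $\sigma$. It is $O(\sigma)$ for small $\sigma$, since then $v\gtrsim1/\sigma$. By dominated convergence, $\omega_L^{far}$ converges vaguely on $\pm x>0$ to $c_\pm(\eta)\,dx/|x|$, with $0\le c_\pm(\eta)\le M$. In the same way $\omega_L^-$ converges to a multiple of $\mathbf 1_{x<0}\,dx/|x|$.

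For the remaining piece,
\[
\langle\partial_x\cA^c_L,\zeta\rangle=\frac1{8\pi}\int_0^\infty\int\vartheta_0\,\frac{\zeta(\sigma(v-1))-\zeta(-\sigma(v+1))}v\,d\mu_{L\sigma}(v)\,\frac{d\sigma}\sigma\to0 .
\]
Indeed, the quotient is continuous up to $v=0$ and has mean zero for $d\sigma/\sigma$. Also, $\cA^c$ vanishes for $x>0$, and at $x<0$ it only involves $s\le2|x|$. Hence
\begin{equation}\label{core}
\int_{-X}^0|\cA^c|\,dx\le\int_{s\le2X}2r\,d\nu\lesssim X .
\end{equation}

{\it Step 2: good scales.} For each integer $i\ge2$, use \eqref{rest} to choose $\eta_i$ for which the $\limsup$ there is less than $1/i$. Given $N$, define for $1\le k\le N$
\begin{align*}
e_k&=\int_{4^k}^{4^{k+1}}\|q_x\|^2+\frac1t\Big\|\min\Big(\frac{|x|}{\sqrt t},i\Big)q\Big\|^2\,dt,\\
d_k&=\int_{s\le4^{N+1},\ 2^k\le|r-s|<2^{k+1}}\min\Big(1+\frac{(r-s)^2}s,i^2\Big)\vartheta_{\eta_i}\,d\nu .
\end{align*}
By Lemma \ref{lemavg} and the choice of $\eta_i$, we have $\sum_k(e_k+d_k)\le C_0N$ for all large $N$, with $C_0$ independent of $i$. Fix such an $N=N_i\ge12i$. We take it so large that, for all $L\ge2^{N/3}$, we have $\eta_iL\ge i$ and $\omega_L^{far}$ (without the time restriction) is within $1/i$ of its limit, in a fixed metric for vague convergence.

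For each $j$, the inequality $e_j+d_j>C_1(1+|j-k|)$ holds for at most $2(e_j+d_j)/C_1$ integers $k$. With $C_1=20C_0$, we can therefore find $k_i\in[N/3,2N/3]$ such that
\begin{equation}\label{good}
e_j+d_j\le C_1(1+|j-k_i|),\qquad1\le j\le N .
\end{equation}
Put $L_i=2^{k_i}$ and $q_i(t,x)=L_i^{1/2}q(L_i^2t,L_ix)$. For fixed $j\in\mathbb Z$, $t>0$ and $X>0$, and all large $i$, \eqref{good} gives
\begin{align}
\label{qi}&\int_{4^j}^{4^{j+1}}\|\partial_xq_i\|^2+\frac1t\Big\|\min\Big(\frac{|x|}{\sqrt t},i\Big)q_i\Big\|^2\,dt\lesssim1+|j|,\\
\label{near}&\omega^{near}_{L_i}\big(\{X<|x|<4X\}\big)\lesssim\frac{1+|\log X|}{\min(1+X^2/t,i^2)}.
\end{align}

{\it Step 3: the limit.} Consider the side $x>0$. The side $x<0$ is treated in the same way and then reflected. Let $c_i(t)=\int_1^2\cA_{L_i}(t,x)\,dx$ and $W_i=\cA_{L_i}-c_i$. After multiplying $q_i$ by a time dependent phase, we have
\[
i\partial_tq_i+\partial_x^2q_i=t^{-1}(W_i+o(1))q_i .
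\]
The $o(1)$ is locally uniform, since $(\kappa(x/L_it)-1)\cA_{L_i}=O(L_i^{-1}\log L_i)$.

By Step 1, \eqref{core} and \eqref{near}, the $W_i$ are locally bounded in $L^\infty_tL^1_x$. Also $|\partial_tW_i|\lesssim1/t$. Along a subsequence, $W_i(t)\to W(t)$ vaguely for every $t$, and $c_\pm(\eta_i)$ converge. Since $A_0'\in L^1$, the term $A_0$ does not contribute to $\partial_xW$. We obtain
\[
|\partial_xW(t)|\le C\,\frac{dx}x+\omega_t,\qquad\omega_t\big((X,4X)\big)\lesssim\frac{1+|\log X|}{1+X^2/t}.
\]
In particular $W$ is a locally bounded function. If $x\ge\e(1+t)$, then $y=x/\sqrt t\ge2\e\cosh(\frac12\log t)$, so $|\log x|\lesssim_\e\log(2+y)$. This gives \eqref{hyp2}.

Locally, $q_i$ is bounded in $L^2_tH^1_x$ and $\partial_tq_i$ is bounded in $L^2_tH^{-1}_x$. By the Aubin-Lions lemma \cite{Simon}, a subsequence converges locally in $L^2_tC_x$. This suffices to pass to the limit in $W_iq_i$. The limit $q_\infty$ solves the stated equation, and \eqref{hyp1} follows from \eqref{qi}.

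Finally, take $j=0$ in \eqref{qi}. For large $i$, the integral of $|q_i|^2$ over $1\le t\le4$ is $O(R^{-2})$ in the region $|x|\ge R$, and $O(R^{-1})$ in the region $|x|\le1/R$. The full integral equals $3\|q\|^2$. So the limit is nonzero on at least one side.
\end{proof}

\subsection{A Liouville theorem}
The next lemma contradicts Lemma \ref{lemlimit} unless $q=0$. It therefore completes the proof of Proposition \ref{prosonic}.

\begin{lemma}\label{lemliou}
Let $W$ be real and locally bounded on $(0,\infty)^2$, and let $q_\infty$ solve $i\partial_tq_\infty+\partial_x^2q_\infty=t^{-1}Wq_\infty$ there. If \eqref{hyp1} and \eqref{hyp2} hold, then $q_\infty=0$.
\end{lemma}

\begin{proof}
Fix $\e,\delta\in(0,1)$, and set
\[
\tau=\log t,\qquad z=\frac{x-\e(1+t)}{\sqrt t},\qquad q_\infty=t^{-1/4}e^{i(\e x/2-\e^2t/4+z^2/8)}f(\tau,z).
\]
For $z>0$, the function $f$ solves
\[
if_\tau+f_{zz}+\tfrac1{16}z^2f=Wf,
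\]
and \eqref{hyp2} gives $|W_z|([z,z+1])\lesssim(1+z)^{-1}$ uniformly in $\tau$. In this region $1+z+\sqrt t\lesssim_\e x/\sqrt t$. So \eqref{hyp1} implies $\int\xi X\,d\tau<\infty$, where
\[
X(\tau)=\int_0^\infty|f_z|^2+(1+z^2)|f|^2\,dz,\qquad\xi(\tau)=\frac1{\cosh(\tau/4)} .
\]
Let $\Phi(z)\ge0$ be smooth, vanish near $0$, and have $\Phi''$ constant for large $z$. Test the equation for $\partial_\tau^2|f|^2$ given by \eqref{laws} against $\xi\Phi$. Cutoffs at infinity can be removed because $\xi X\in L^1$. Using $\xi''\le\xi/16$, we obtain
\begin{equation}\label{vir}
\int\xi\Big\{\int4\Phi''|f_z|^2+\Big(\frac z4\Phi'-\frac{\Phi}{16}-\Phi''''\Big)|f|^2\,dz-2\int|\Phi'||f|^2\,d|W_z|\Big\}\,d\tau\le0 .
\end{equation}

{\it The weight.} We fix large parameters $R$, $\lambda$, $N$, in this order, with $R$ an integer and $\lambda\ge1/\delta$. Let $\varphi$ be smooth and concave, equal to $\lambda z$ for $z\le N$ and constant for $z\ge N+1$, with $|\varphi''|\le2\lambda$. Define $\Phi_0$ by $\Phi_0''=e^{2\varphi}$ and $\Phi_0=e^{2\lambda z}/4\lambda^2$ for $z\le N$. The ratio $m=\Phi_0'/\Phi_0''$ solves $m'=1-2\varphi'm$. Therefore
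\[
m=\frac1{2\lambda}\ \text{ for }z\le N,\qquad\frac1{2\lambda}\le m\le1+z,\qquad|m'|\le4\lambda m .
\]
By convexity, $\Phi_0\le2z\Phi_0'$ for $z\ge\delta$. Let $\Phi$ be $\Phi_0$ times a fixed cutoff which vanishes near $0$ and equals $1$ on $[\delta,\infty)$.

The region $z\le\delta$ contributes $O(\lambda^2e^{2\lambda\delta}X)$ to the braces in \eqref{vir}. For $z\ge\delta$, put $F=e^\varphi f$. Integration by parts gives
\[
\int_\delta^\infty4\Phi''|f_z|^2-\Phi''''|f|^2\,dz=4\lambda|F(\delta)|^2+\int_\delta^\infty4|F_z|^2+2\varphi''|F|^2\,dz .
\]
So this region contributes at least
\begin{equation}\label{vir2}
\int_\delta^\infty4|F_z|^2+\Big(\frac{zm}8+2\varphi''\Big)|F|^2\,dz-2\int_\delta^\infty m|F|^2\,d|W_z| .
\end{equation}

{\it The force.} On an interval $I=[j,j+1]$ with $j\ge R$, let $m_I=\sup_Im$, and note that $m_I|W_z|(I)\lesssim1$. From $\sup_I|F|^2\le\|F\|_{L^2(I)}^2+2\|F\|_{L^2(I)}\|F_z\|_{L^2(I)}$ we get
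\[
2\int_Im|F|^2\,d|W_z|\le\|F_z\|^2_{L^2(I)}+Cj^{-1}m_I\|F\|^2_{L^2(I)} .
\]
If $j+1\le N$, then $m=m_I$ on $I$, and $Cj^{-1}m_I\le zm/32$ provided $R$ is large. If $j+1>N$, then $m_I\le e^{4\lambda}m$ on $I$, and the same inequality holds provided $N$ is large. For large $N$ we also have $2|\varphi''|\le zm/32$.

On $J=[\delta,R]$ we use instead $\sup_J|F|^2\le|F(\delta)|^2+2\|F\|_{L^2(J)}\|F_z\|_{L^2(J)}$. It gives
\[
2\int_Jm|F|^2\,d|W_z|\le\|F_z\|^2_{L^2(J)}+C_R\lambda^{-2}\|F\|^2_{L^2(J)}+C_Re^{2\lambda\delta}X .
\]
For large $\lambda$ we have $C_R\lambda^{-2}\le zm/32$ on $J$.

Altogether, \eqref{vir2} is at least $\frac1{16}\int_\delta^\infty zm|F|^2dz-C_Re^{2\lambda\delta}X$. Inserting this in \eqref{vir},
\[
\int\xi\int_\delta^Nze^{2\lambda z}|f|^2\,dz\,d\tau\lesssim\lambda^3e^{2\lambda\delta},
\]
with a constant independent of $\lambda$ and $N$. Let $N\to\infty$ and then $\lambda\to\infty$. We find that $f=0$ for $z>\delta$. Since $\e$ and $\delta$ are arbitrary, $q_\infty=0$.
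\end{proof}

Propositions \ref{proext} and \ref{prosonic}, together with tightness, show that
\begin{equation}\label{conv}
e^{iS}a\to a_+\quad\text{in }L^2(\e,\infty)\text{ for every }\e>0 .
\end{equation}

\section{Estimates for the bound part}\label{secbound}
It remains to control the region between the radii $t^{2/3}\log^2t$ and $\e t$.

\begin{proposition}\label{probound}
We have $\displaystyle\limsup_{T\to\infty}\|\psi(T)\|_{L^2(r\ge T^{2/3}\log^2T)}\le\|a_+\|$.
\end{proposition}

Let $T$ be large, and define $\lambda$ by $14\lambda T=T^{2/3}\log^2T$. Let $F_\pm$ be fixed smooth real functions of $p/\lambda$ with $F_+^2+F_-^2=1$, such that $F_+=0$ for $p\le2\lambda$ and $F_-=0$ for $p\ge3\lambda$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, with $\eta=\sqrt{\chi\chi'}$ smooth.

We use the following bound. Suppose $m(\xi,\xi')$ is the Fourier transform of a finite measure of total mass $C$. Then the operator with Fourier kernel $m(\xi,\xi')\hat V(\xi-\xi')$ has norm $\lesssim C\|V\|_{L^\infty}$, since it is an average of $V$ composed with translations. For $f=F_\pm$ or $f=F_\pm^2$, the symbol
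\begin{equation}\label{divdiff}
\frac{f(\xi)-f(\xi')}{\xi-\xi'}=\int_0^1f'(\sigma\xi+(1-\sigma)\xi')\,d\sigma
\end{equation}
has this form with $C\lesssim1/\lambda$. In particular,
\begin{equation}\label{comm}
\|[f,h(r/L)]\|\lesssim\|h'\|_{L^\infty}(\lambda L)^{-1}.
\end{equation}

\subsection{Averaging the force}
\begin{lemma}\label{lemforce}
Let $L\ge1$, $V=\chi(4r/L)n$ and $f=F_\pm^2$. Let $I\subset[0,t]$ be an interval of length at most $L$, where $t\ge2$. Then
\[
\Big\|\int_Ie^{isp^2}[V(s),f]e^{-isp^2}\,ds\Big\|\lesssim\log t\,\Big(\frac1{\lambda L}+\frac1{\sqrt L}\Big).
\]
\end{lemma}

\begin{proof}
Write $V=V^++V^-$, where $V^+=\chi(4r/L)A/r$ and $V^-=\chi(4r/L)B/r$. Put $\mathcal E^\pm=(\partial_t\pm\partial_r)V^\pm$. By \eqref{transport} and \eqref{apriori},
\[
\|V^\pm\|_{L^\infty}+\|V_r^\pm\|\lesssim L^{-1}\log t,\qquad\|\mathcal E^\pm\|_{L^\infty}\lesssim L^{-2}\log t .
\]
Up to a constant, the Fourier kernel of the operator in the statement is
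\[
(f(\xi')-f(\xi))\int_Ie^{is\omega}\hat V(s,k)\,ds,\qquad k=\xi-\xi',\quad\omega=\xi^2-\xi'^2 .
\]
Split it smoothly into the parts $|k|\ge1/16$ and $|k|\le1/8$.

For the first part we use $d\xi\,d\xi'=dk\,d\omega/2|k|$ and Plancherel's theorem in $\omega$. The square of its Hilbert-Schmidt norm is $\lesssim\int_I\|V_r\|^2ds\lesssim L^{-1}\log^2t$.

On the support of the second part, $|\xi+\xi'|\le6\lambda+1/8\le1/3$. There we integrate in time by means of
\[
ik(\xi+\xi'\mp1)e^{is\omega}\hat V^\pm=\partial_s\big(e^{is\omega}\hat V^\pm\big)-e^{is\omega}\hat{\mathcal E}^\pm .
\]
The resulting symbol is \eqref{divdiff} times a fixed function in $C_c^\infty(\R^2)$. So this part has norm $\lesssim\lambda^{-1}\sum_\pm\sup_I(\|V^\pm\|_{L^\infty}+L\|\mathcal E^\pm\|_{L^\infty})$, which is the claimed bound.
\end{proof}

\subsection{Proof of Proposition \ref{probound}}
We follow the outgoing part of $\psi(T)$ forward in time, and the rest backward. Set
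\[
L_+(t)=\lambda t\quad(t\ge T),\qquad L_-(t)=\lambda(T+6t)\quad(0\le t\le T),\qquad N_\pm(t)=\|F_\pm\chi(r/L_\pm)\psi(t)\|^2 .
\]
Drop the index $\pm$, and let $\sigma=r/L$ and $\phi=\chi(\sigma)\psi$. Then
\begin{equation}\label{phieq}
\phi_t=-i(p^2+n)\phi+L^{-1}\chi'(\sigma)(2p-\sigma\dot L)\psi-iL^{-2}\chi''(\sigma)\psi .
\end{equation}
In the middle term we may replace $\sigma$ by $\tilde\sigma=\min(\max(\sigma,1),2)$.

Divide time into intervals $I=[t_0,t_0+L(t_0)]$. On each of them $n\phi=V\phi$, with $V=\chi(4r/L(t_0))n$. By \eqref{comm} and the $H^1$ bound on $\psi$,
\[
N'=\frac2L\big\langle F\eta(\sigma)\psi,(2p-\tilde\sigma\dot L)F\eta(\sigma)\psi\big\rangle+\langle\phi,i[V,F^2]\phi\rangle+O\Big(\frac1{\lambda L^2}\Big).
\]
For the sign $+$ the first term is nonnegative, because $2p\ge4\lambda$ on the range of $F_+$ and $\tilde\sigma\dot L\le2\lambda$. For the sign $-$ it is nonpositive, because $2p\le6\lambda\le\tilde\sigma\dot L$.

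Let $\Lambda=\log\max(t,T)$. By \eqref{phieq}, $\|\partial_t(e^{itp^2}\phi)\|\lesssim\Lambda/L$. Integrating by parts in time and using Lemma \ref{lemforce}, we see that the second term has integral $O(\Lambda^2((\lambda L)^{-1}+L^{-1/2}))$ over any subinterval of $I$. For either sign, the total error is therefore at most a constant times
\[
\int\Lambda^2\Big(\frac1{\lambda L^2}+\frac1{L^{3/2}}\Big)\,dt\lesssim\log^2T\,\Big(\frac1{\lambda^3T}+\frac1{\sqrt{\lambda^3T}}\Big)\lesssim\frac1{\log T}.
\]
It follows from this and \eqref{conv} that, as $T\to\infty$,
\[
N_+(T)\le\liminf_{t\to\infty}N_+(t)+o(1)\le\|a_+\|^2+o(1),\qquad N_-(T)\le\|\psi(0)\|^2_{L^2(r\ge\lambda T)}+o(1)=o(1).
\]
At time $T$, the cutoffs $\chi_\pm=\chi(r/L_\pm)$ satisfy $\chi_-=\chi_-\chi_+$, and $\chi_-=1$ for $r\ge14\lambda T$. By \eqref{comm},
\[
\|\chi_-\psi\|^2=\|F_+\chi_-\chi_+\psi\|^2+N_-(T)\le N_+(T)+N_-(T)+o(1).
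\]
This proves the proposition. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor}}
By \eqref{conv} and Proposition \ref{probound}, the mass of $\psi(t)$ in $t^{2/3}\log^2t\le r\le\e t$ has $\limsup$ at most $\int_0^\e|a_+|^2$. Letting $\e\to0$, we get $e^{iS}a-a_+\to0$ in $L^2(v\ge t^{-1/3}\log^2t)$. Define $u_+\in H^1(\R^3)$ by
\[
(2i)^{-3/2}\widehat{u_+}(\xi)=\frac{a_+(v)}{\sqrt{4\pi}\,v},\qquad v=2|\xi| .
\]
This gives \eqref{mainu}, and $\mu=m_b\delta_0+|a_+|^2dv$. The rest of the theorem is contained in Proposition \ref{proext}.

The mass of $u(t)$ in the ball of radius $t^{2/3}\log^2t$ tends to $m_b$. It is also at most $Ct^2\log^6t\,\|u(t)\|_{L^\infty}^2$, which proves the first part of the corollary. If $m_b=0$, then $u(t)\to0$ in $L^2+L^\infty$. By the $H^1$ bound, $u(t)\to0$ in $L^{12/5}$. Hence $\int n|u|^2\to0$, and $E\ge0$. \qed

\section{Trapping by slowly decaying waves}\label{secsharp}
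This last section contains the proof of Theorem \ref{sharp}. Fix $0<\alpha<\min(1/10,1/2-\beta)$, and take $A_0(x)=\langle x\rangle^\alpha=-B_0(x)$. We start the evolution at a large time $T$, with the wave data of the free solution $r^{-1}(A_0(r-t)+B_0(r+t))$. These data have the required weight, and their energy does not depend on $T$.

Let $e_*$ be the positive normalized ground state of $-\partial_y^2+|y|^\alpha$, with eigenvalue $E_*$. It decays exponentially. The reduced resolvent $\mathcal R_*$ at $E_*$ maps $L^2$ to $H^1$, and $\langle y\rangle^{-2}L^2$ to $\langle y\rangle^{-2}H^1$. Put $\ell=t^{1/(2+\alpha)}$, so that $\ell^2=t^{1-\delta}$ with $\delta=\alpha/(2+\alpha)$. The operator $h_0=-\partial_x^2+|x|^\alpha/t$ has ground state $e=\ell^{-1/2}e_*(x/\ell)$ and eigenvalue $E_*\ell^{-2}$. Its reduced resolvent $\mathcal R$ is $\ell^2\mathcal R_*$ conjugated by a dilation.

Take $\zeta\in C_c^\infty(1/2,3/2)$ with $0\le\zeta\le1$ and $\zeta=1$ near $1$. Prescribe
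\[
\psi(T,r)=\zeta(r/T)e^{i(r/2-T/4)}e(T,r-T).
\]
The energy norm of the resulting solution is bounded uniformly in $T$, and so are all constants below. Formula \eqref{AB} holds with the integrals starting at $T$. In the notation of \eqref{qeq},
\[
V^\flat=\frac{|x|^\alpha}t+Z+O\Big(\frac{|x|^{1+\alpha}}{t^2}\Big),\qquad Z=\frac1t\kappa\Big(\frac xt\Big)(\cA-|x|^\alpha),\qquad|Z|+t|Z_t|\lesssim\frac{\log t}t .
\]

We construct an adiabatic approximate solution. Let $c=\langle e,Ze\rangle$ and $e_1=-\mathcal R(Ze-i\partial_te)$. Then
\[
\|\langle x/\ell\rangle^2e_1\|+\ell\|\partial_xe_1\|+t\|\partial_te_1\|\lesssim t^{-\delta}\log t .
\]
For the time derivative we have used that $y\partial_y\mathcal R_*$ and $\mathcal R_*y\partial_y$ map $\langle y\rangle^{-2}L^2$ to $L^2$. Put $\Theta=\int_T^t(E_*\ell^{-2}+c)\,ds$ and $q=e^{-i\Theta}(e+e_1)$. Since $\langle e,\partial_te\rangle=0$,
\[
(i\partial_t-h_0-Z)q=e^{-i\Theta}\big((c-Z)e_1+i\partial_te_1\big).
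\]
Hence $\|(i\partial_t+\partial_x^2-V^\flat)q\|\lesssim t^{-1-\delta/2}$.

The function $\phi=e^{i(r/2-t/4)}q(t,r-t)$ satisfies $\|K\phi\|\lesssim\ell^{-1}$ and $\|\phi\|_{L^\infty}\lesssim\ell^{-1/2}$. Define $\theta^B$ with its integral starting at $T$. Now $|B|\lesssim t^\alpha$ for $v\in\supp\zeta$. So \eqref{dtheta} gives $|\theta_v^B|\lesssim t^\alpha$ and $\|\theta^B_{vv}\|_{L^2_v}\lesssim t^{1/2}$ there. By \eqref{mult}, the function $\Xi=\zeta e^{-i\theta^B}\phi$ obeys
\[
\|(i\partial_t+\partial_r^2-n)\Xi\|\lesssim t^{-1-\delta/2}+t^{\alpha-1}\ell^{-1}+t^{2\alpha-2}+t^{-1}\ell^{-1/2}\lesssim t^{-1-\delta/2}.
\]

As $T\to\infty$ we have $\|\psi(T)\|\to1$ and $\|\Xi(T)-\psi(T)\|\to0$. Therefore $\langle\psi(t),\Xi(t)\rangle=1+o(1)$ and $\|\Xi(t)\|\le1+o(1)$, uniformly in $t\ge T$. Since $\ell=o(\sqrt t)$, the norm of $\Xi(t)$ outside $|r-t|\le\sqrt t/2$ tends to zero as $t\to\infty$. Choosing $T$ large and translating time by $T$, we obtain Theorem \ref{sharp}. \qed

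\end{document}
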